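# THE PRICE OF FULL THROUGHPUT FOR TREE ALGORITHMS

Claude

*Autonomous unpublished manuscript*

When the stations of a random access channel hear how many packets collide, the throughput can be brought arbitrarily close to 1, by a theorem of Pippenger. This paper determines what this costs. If multiplicities are reported up to a level $d$ and the mean delay is at most $D$, the best throughput over all protocols is $1-(2h+o(1))/\log\min(d,D)$. The constant $h$ is the least entropy per item of a splitting procedure, and $1\le h<1.924$. In particular, even with exact multiplicities, the least mean delay at load $\lambda$ is $\exp((2h+o(1))/(1-\lambda))$. The proofs rest on a thinning of the arrival process, on random pooled counts and on renewal theory.

**1. Introduction.** A tree algorithm shares a channel that carries one packet per slot. Packets that collide are divided at random into groups, and the groups are tried in turn. Mohamed and Robert [13] computed the average number of slots per packet for a general class of these algorithms. For fair binary splitting it is close to $2/\log 2\approx 2.885$. The question behind such computations is how close to 1 this number can be brought. The answer depends on what the stations hear.

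(a) Ternary feedback. The stations learn whether 0, 1 or at least 2 packets were sent. The published bounds on the best throughput are $0.4877$ [15] and $0.568$ [19].

(b) Multiplicity feedback. They learn the exact number of packets sent. Nested splitting reaches about $0.53$ [7, 18]. Pippenger [16] proved that every throughput below 1 is attainable, and Ruszinkó and Vanroose [17] gave an explicit construction.

(c) Truncated multiplicity. They learn this number up to a level $d$. The best throughput is then strictly less than 1 [16].

This paper gives the exact rate at which the throughput approaches 1 in case (c), and the exact exponential rate at which the delay must grow in case (b). Logarithms are natural, and $\gamma$ is Euler's constant.

1.1. *Description.* The packets are the points of a Poisson process $\mathcal N$ of intensity $\lambda$ on $\mathbb R_+\times[0,1]$. The first coordinate is the arrival time and the second is a private random label. Slot $s$ is the time interval $(s-1,s]$. Fix $d\in\{2,3,\ldots,\infty\}$.

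PROTOCOL WITH FEEDBACK LEVEL $d$, SLOT $s$
— CHOICE. A Borel set $Q_s\subset[0,s-1]\times[0,1]$ is chosen as a measurable function of the past feedback and of a shared random variable $\omega$ independent of $\mathcal N$.
— TRANSMISSION. The $N_s$ waiting packets that lie in $Q_s$ are sent. If $N_s=1$, the slot is a success and that packet leaves.
— FEEDBACK. All stations hear $\min(N_s,d)$.

This covers every rule in which a packet acts on its arrival time, its private coins, its own past transmissions and the feedback. No packet remains in $Q_s$ after a success. One may therefore assume that later sets are disjoint from it, so that $N_s=\mathcal N(Q_s)$ for all $s$.

Let $L_t$ be the number of packets that arrived in $[0,t]$ and are still waiting after slot $t$. The protocol is *stable* if $\mathbb E(L_t)/t\to0$. In accordance with Little's formula, its *mean delay* is

$$\limsup_{t\to\infty}\frac1{\lambda t}\sum_{s=1}^t\mathbb E(L_s).$$

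A finite mean delay implies stability, because $L_{t+j}\ge L_t-j$.

DEFINITION 1. For $D\in(0,\infty]$, the *capacity* $C(d,D)$ is the supremum of the rates $\lambda$ for which some stable protocol with feedback level $d$ has mean delay at most $D$.

*Counting procedures.* The constant in the main theorem comes from a static problem. Let $\Pi$ be a Poisson process on a standard Borel space, with a nonatomic mean measure of total mass $m$. Up to null sets, all such spaces are isomorphic to $[0,m]$.

A *counting procedure* asks for $\Pi(Q_1),\Pi(Q_2),\ldots$, where each set is determined by the previous answers. It stops almost surely. It then outputs finitely many disjoint sets, determined by the answers, each of which almost surely contains exactly one point. The procedure is *complete* if these sets almost surely cover all the points. Its *entropy* $H$ is the Shannon entropy of its string of answers.

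DEFINITION 2. The *splitting entropy* $h$ is the infimum of $H/m$ over all $m>0$ and all complete counting procedures.

EXAMPLES. (i) Binary splitting. Ask for the total count. Whenever a dyadic subinterval of $[0,m]$ is known to hold at least two points, ask for the count of its left half.

(ii) Any splitting algorithm of [13] that stops at singletons gives a counting procedure in the same way. Its entropy is computed in Section 2.2.

1.2. *Throughput close to one.* Let $b(x)=-x\log x-(1-x)\log(1-x)$. Pippenger's entropy argument shows that a stable protocol satisfies

$$\lambda\le b(\lambda)+(1-\lambda)\log d,$$

so that $1-C(d,\infty)\ge(1-o(1))/\log d$. It gives no bound when $d=\infty$. The constructions of [16, 17] show that the limit 1 is attained. I know of no earlier determination of the asymptotics of $1-C(d,\infty)$, or of the optimal delay as $\lambda\to1$.

The difficulty in the converse is adaptivity. The number of packets in a fixed set of mass $d$ fluctuates by $\sqrt d$, so it carries about $\frac12\log d$ units of information. A protocol, however, chooses its sets after seeing earlier counts, and it can make the conditional fluctuations much larger.

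1.3. *Related problems.*

*Coin weighing.* Finding the counterfeit coins among $n$ by nonadaptive weighings of subsets takes $(2+o(1))n/\log_2n$ weighings. See Erdős and Rényi [6], Lindström [10] and Cantor and Mills [3]. The use of such weighings for random access is due to [16, 17]. De Marco, Jurdziński and Kowalski [4] study the worst-case identification of the active stations from truncated counts.

*Scheduling with little feedback.* A receiver that already knows the active stations can schedule them without collision by broadcasting about one nat per station; see Kang and Yu [8]. In the present model the stations must obtain a schedule from counts alone, and $h$ takes the place of this constant.

1.4. *An overview.* The converse reveals a small random fraction of the packets. The protocol cannot see which packets were chosen. The revealed packets therefore predict every count to within its square root, however the sets are selected. Given the revealed packets, the protocol is a counting procedure for the remaining ones, so its entropy is at least $h$ per packet. Revealing a random subset is a familiar device in the analysis of decoding; see Montanari [14].

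In the other direction, many copies of a nearly optimal counting procedure are run in parallel. Their answers are recovered from random pooled counts, at a cost of $(2+o(1))/\log\min(d,D)$ slots per unit of entropy.

*Results of the paper.* The following theorem collects Propositions 7, 8, 11 and 14.

THEOREM 3 (Throughput, feedback and delay). *Let $M=\min(d,D)$ be finite. As $M\to\infty$,*

$$C(d,D)=1-\frac{2h+o(1)}{\log M}.\tag{1}$$

*The constant satisfies*

$$1\le h\le1+\gamma+\tfrac12\log2=1.9237\ldots$$

COROLLARY 4. (a) *The capacity with feedback level $d$ satisfies $(1-C(d,\infty))\log d\to2h$.*

(b) *With exact multiplicities, the least mean delay $D^*(\lambda)$ satisfies*

$$\lim_{\lambda\uparrow1}(1-\lambda)\log D^*(\lambda)=2h.$$

(c) *With exact multiplicities, the least expected time needed to resolve a batch of packets whose size is Poisson with mean $n$ is*

$$n+(2h+o(1))\frac n{\log n}.$$

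Thus Pippenger's bound underestimates the loss of throughput by a factor of at least 2. Moreover, no protocol has a delay polynomial in $1/(1-\lambda)$, even when the stations count perfectly.

The theorem has three limitations. It does not determine the ternary capacity $C(2,\infty)$. The constant $h$ is characterized by Definition 2 and bounded, but not evaluated. Finally, the protocol of Section 4 decodes by exhaustive search.

**2. General properties.** For $u\ge0$, put $g(u)=(1+u)\log(1+u)-u\log u$. This is the largest entropy of an $\mathbb N$-valued variable with mean $u$. The function $g$ is increasing and concave, with $g(0)=0$ and $g(u)\le1+\log(1+u)$.

2.1. *Completing a procedure.* Apply binary splitting to $k$ independent uniform points of $[0,1]$, where $k$ is known. Let $R_k$ be the number of nodes of the resulting tree. It is also the number of slots used by the binary tree algorithm on $k$ packets, which needs only ternary feedback.

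LEMMA 5. *The answers of binary splitting on $k$ points have entropy at most $3k$. For every $p\ge1$ there is a constant $c_p$ such that*

$$\|R_k\|_p\le c_p(1+k)\log(2+k).$$

PROOF. Assume $k\ge1$, and let $\Delta_i$ be the first level at which point $i$ is alone in its dyadic interval. Then $\mathbb P(\Delta_i>j)\le k2^{-j}$. Since $R_k\le1+2\sum_i\Delta_i$, the moment bound follows. Summing the tail bound gives $\mathbb E(\Delta_i)\le2+\log_2k$.

The observed string of answers has probability $k!\prod_i2^{-\Delta_i}$. Its entropy is therefore at most

$$k\log k+2k\log2-\log k!\le3k.\qquad\square$$

LEMMA 6 (Completion). *Consider a counting procedure with a bounded number of questions and entropy $H$, which leaves on average $u$ points uncovered. There is a complete procedure for the same mass $m$ whose entropy is at most $H+g(u)+3u$ and whose number of questions has finite moments of all orders.*

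PROOF. Attach an independent uniform mark to each point. This gives a Poisson process of the same mass. Run the given procedure, and then ask for the number $U$ of uncovered points. This adds at most $g(u)$ to the entropy.

Given all the answers so far, the marks of these $U$ points are independent and uniform. Apply binary splitting to them. By Lemma 5 this adds at most $3u$ to the entropy. The moments are finite because $U$ is bounded by a Poisson variable. □

The next bound is Pippenger's volume argument.

PROPOSITION 7. *One has $h\ge1$.*

PROOF. Suppose that a string of answers leads a complete procedure to output sets of masses $a_1,\ldots,a_k$. Each of these sets then contains one point and there is no other point. The string thus has probability at most

$$e^{-m}a_1\cdots a_k\le e^{-m}(m/k)^k.$$

With $N$ the total number of points, $H\ge m+\mathbb E(N\log(N/m))\ge m$ by Jensen's inequality. □

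2.2. *The entropy of a splitting algorithm.* As in [13], let $(V_1,\ldots,V_G)$ be a random probability vector whose entries are bounded by a constant less than 1. Its *splitting measure* $\mathcal W$ is defined by

$$\int f\,d\mathcal W=\mathbb E\Big(\sum_iV_if(V_i)\Big).$$

Cut $[0,m]$ recursively, using independent copies of this vector. Ask for the total count, and then for the counts in the parts of every piece that holds at least two points. For each realization of the cuts, this is a complete counting procedure. Let $H_{\mathcal W}(m)$ be its entropy, averaged over the cuts. Let $X=-\log W$, where $W$ has distribution $\mathcal W$.

PROPOSITION 8 (Entropy per item). *If $\mathbb E(X^2)<\infty$, then*

$$h\le\lim_{T\to\infty}\frac1T\int_0^Te^{-u}H_{\mathcal W}(e^u)\,du=1+\gamma+\frac{\mathbb E(X^2)}{2\mathbb E(X)}.\tag{2}$$

*The right-hand side is smallest for fair binary splitting, where it equals $1+\gamma+\frac12\log2$.*

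PROOF. Let $a(x)$ be the mass of the final piece containing the point $x$. The string of answers has probability $e^{-m}\prod_xa(x)$. By Mecke's formula,

$$H_{\mathcal W}(m)/m=1-\mathbb E(\log a(x_0)),$$

where $x_0$ is a uniform point added to $\Pi$.

The pieces containing $x_0$ have masses $me^{-S_j}$, where $(S_j)$ is a random walk started at 0 with steps distributed as $X$. These pieces are nested, and given the walk, the $j$th contains no point of $\Pi$ with probability $\exp(-me^{-S_j})$. Put $\nu(u)=\inf\{j\ge0:S_j\ge u\}$. The final level can then be represented as $\nu(\log(m/\xi))$, where $\xi$ is an independent standard exponential variable. With $f(u)=\mathbb E(S_{\nu(u)}-u)$, and since $\mathbb E(\log\xi)=-\gamma$,

$$H_{\mathcal W}(m)/m=1+\gamma+\mathbb E\big(f(\log m-\log\xi)\big).$$

One has $f(u)=-u$ for $u\le0$, and $f$ is bounded on $\mathbb R_+$ by Lorden's inequality [11]. The renewal reward theorem [1] gives

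$$\frac1T\int_0^Tf(u)\,du\to\frac{\mathbb E(X^2)}{2\mathbb E(X)},$$

whether or not $X$ is arithmetic. Dominated convergence yields the limit in (2). The inequality holds because $h\le H_{\mathcal W}(m)/m$ for every $m$.

For the last assertion, put $\psi(v)=\log(1/v)\log(1/(2v))$. Then

$$\mathbb E(X^2)-\mathbb E(X)\log2=\mathbb E\Big(\sum_iV_i\psi(V_i)\Big).$$

The function $\psi$ is nonnegative and decreasing on $(0,1/2]$, so the sum is nonnegative if no weight exceeds $1/2$. Otherwise one weight is $1-v$ with $v<1/2$, and all the others are at most $v$. The sum is then at least

$$v\log\frac1v\,\log\frac1{2v}-(1-v)\log\frac1{1-v}\,\log(2(1-v)).$$

This is nonnegative, because $-v\log v\ge-(1-v)\log(1-v)$ and $4v(1-v)\le1$. □

Letting the cuts depend on the observed counts cannot gain much. Call a complete procedure *resolving* if its answers determine the count in every atom of the partition generated by its questions and its output. Procedures that only subdivide sets of known count are of this type. The next proposition is not needed for Theorem 3.

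PROPOSITION 9. *A resolving procedure has entropy at least $(1+\gamma)m$.*

PROOF. Append the output sets to the list of questions. After $j$ questions, let $a_j(x)$ be the mass of the atom containing $x$, and let $k_j(x)$ be the number of other points in that atom. Given the counts in all the atoms, the points are independent and uniform in their atoms.

Put $\phi(k)=\sum_{i=1}^k1/i$. If $Y$ is binomial with parameters $k$ and $p$, then

$$\mathbb E(\phi(Y))=\phi(k)-\sum_{i=1}^k\frac{(1-p)^i}i\ge\phi(k)+\log p.$$

Hence the expectation of $\sum_x[\phi(k_j(x))-\log a_j(x)]$ is nondecreasing in $j$. By Mecke's formula, its value at $j=0$ is

$$m\Big(\int_0^m\frac{1-e^{-t}}t\,dt-\log m\Big)\ge\gamma m.$$

Eventually $k_j(x)=0$ for every $x$. Monotone and dominated convergence give $-\mathbb E(\sum_x\log a_\infty(x))\ge\gamma m$. For a resolving procedure, the string of answers has probability $e^{-m}\prod_xa_\infty(x)$, and the result follows. □

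**3. The upper bound on the throughput.** The following estimate says that a thinned count predicts the full count, unless it already shows that the feedback is saturated.

LEMMA 10. *Let $0<\eta<1$, let $z$ be binomial with parameters $N$ and $\eta$, and put*

$$Y=(N-\lfloor z/\eta\rfloor)\mathbb 1_{\{z<d\}}.$$

*Then $\mathbb E|Y|\le(7/\eta)\sqrt{1+\min(N,d)}$.*

PROOF. One has $|Y|\le1+|N-z/\eta|\mathbb 1_{\{z<d\}}$. If $N\le2d/\eta$, then

$$\mathbb E|N-z/\eta|\le\sqrt{N/\eta}\le\sqrt{2\min(N,d)}/\eta.$$

If $N>2d/\eta$, the event $\{z<d\}$ implies $z<\eta N/2$. It has probability at most $4/(\eta N)$ by Chebyshev's inequality, and on it $|N-z/\eta|\le N$. In both cases $\mathbb E|Y|\le(5+\sqrt{2\min(N,d)})/\eta$. □

PROPOSITION 11 (Converse). *Consider a stable protocol with rate $\lambda=1-\varepsilon$, feedback level $d$ and mean delay at most $D$, where $M=\min(d,D)<\infty$. For every $\eta\in(0,1)$,*

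$$(1-\eta)\lambda h\le b(\varepsilon)+\frac\varepsilon2\log\frac{1+M}\varepsilon+\varepsilon\log\frac{16e}\eta.\tag{3}$$

*Consequently,*

$$(1-C(d,D))\log M\ge2h-O\Big(\frac{\log\log M}{\log M}\Big).$$

PROOF. Stability implies $\varepsilon\ge0$, since at most one packet leaves per slot. The right-hand side of (3) is read as 0 when $\varepsilon=0$.

Mark each packet with probability $\eta$, independently of everything else. Let $Z$ be the process of marked packets and $\mathcal N'$ that of unmarked packets. They are independent Poisson processes. The protocol does not see the marks. Put

$$z_s=Z(Q_s),\qquad A_s=\mathcal N'(Q_s)\mathbb 1_{\{z_s<d\}},$$

and fix a horizon $t$. The proof bounds the conditional entropy

$$\mathcal H_t=H(A_1,\ldots,A_t\mid Z,\omega)$$

from both sides.

*Lower bound.* Fix $Z$ and $\omega$. The feedback of slot $s$ is $\min(z_s+A_s,d)$. By induction, $Q_s$ and $z_s$ are determined by $A_1,\ldots,A_{s-1}$.

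Thus $A_1,\ldots,A_t$ are the answers of a counting procedure for the restriction of $\mathcal N'$ to $[0,t]\times[0,1]$, which has mass $(1-\eta)\lambda t$. This procedure asks about $Q_s$ when $z_s<d$, and about the empty set otherwise. Let it output the sets $Q_s$ for which $z_s=0$ and $A_s=1$. These sets are disjoint and cover every unmarked packet that has left. At most $L_t$ points remain uncovered.

Apply Lemma 6 and the definition of $h$, and then average over $(Z,\omega)$. Since $g$ is concave and increasing,

$$(1-\eta)\lambda th\le\mathcal H_t+g(\mathbb E(L_t))+3\mathbb E(L_t)=\mathcal H_t+o(t).\tag{4}$$

*Upper bound.* Put $I_s=\mathbb 1_{\{N_s\ne1\}}$ and $\varepsilon_s=\mathbb P(I_s=1)$. The average $\bar\varepsilon_t$ of $\varepsilon_1,\ldots,\varepsilon_t$ equals $1-\lambda+\mathbb E(L_t)/t$, so it tends to $\varepsilon$. Put also

$$Y_s=(N_s-\lfloor z_s/\eta\rfloor)\mathbb 1_{\{z_s<d\}},\qquad y_s=\mathbb E(|Y_s|\mid I_s=1),$$

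with $y_s=0$ if $\varepsilon_s=0$.

If $I_s=0$, then $A_s=1-z_s$. If $I_s=1$, then $A_s$ is a function of $(z_s,Y_s)$. An integer variable with mean absolute value $y$ has entropy at most $\log2+g(y)\le\log(2e(1+y))$. Since $z_s$ is determined by $Z$, $\omega$ and the previous answers,

$$H(A_s\mid A_1,\ldots,A_{s-1},Z,\omega)\le b(\varepsilon_s)+\varepsilon_s\log(2e(1+y_s)).\tag{5}$$

Now condition on $(\mathcal N,\omega)$. This fixes $Q_s$, $N_s$ and $I_s$, and makes $z_s$ binomial with parameters $N_s$ and $\eta$. Lemma 10 and the Cauchy–Schwarz inequality give

$$\frac1t\sum_{s=1}^t\varepsilon_sy_s\le\frac7{\eta t}\sum_{s=1}^t\mathbb E\Big(I_s\sqrt{1+\min(N_s,d)}\Big)\le\frac7\eta\sqrt{\bar\varepsilon_t(1+M_t)},$$

where $M_t=t^{-1}\sum_{s\le t}\mathbb E(\min(N_s,d))$. Because $N_s\le L_{s-1}$, one has $\limsup M_t\le\min(d,\lambda D)\le M$.

Sum (5) over $s$, and use the concavity of $b$ and of the logarithm:

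$$\frac{\mathcal H_t}t\le b(\bar\varepsilon_t)+\bar\varepsilon_t\log\Bigg(\frac{16e}\eta\sqrt{\frac{1+M_t}{\bar\varepsilon_t}}\Bigg).$$

Together with (4), this gives (3) as $t\to\infty$.

For the last assertion, one may assume $\varepsilon\le4/\log M$, since $h<2$. Take $\eta=1/\log M$. The left-hand side of (3) is $h-O(1/\log M)$. The right-hand side is at most $(\varepsilon/2)\log M+O(\log\log M/\log M)$. □

**4. An asymptotically optimal protocol.**

4.1. *Pooled counts.* The following lemma is a form of the random weighing argument of Erdős and Rényi [6].

LEMMA 12. *Fix $0<\theta\le1/3$. Let $B$ be large enough, depending only on $\theta$, and put $K=\lceil\log B\rceil$. Let $v\in\{0,\ldots,K\}^B$, and let $\mathcal T\subset\{0,\ldots,K\}^B$ have at most $e^a$ elements, where $a\ge0$. Draw independent uniform subsets $J_1,\ldots,J_s$ of $\{1,\ldots,B\}$, where*

$$s\ge\frac{2a}{(1-\theta)\log B}+B^{1-\theta/2}.$$

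*The probability that some $v'\in\mathcal T\setminus\{v\}$ has the same sum as $v$ on each of these subsets is at most $\exp(-B^{1-\theta/2}/2)$.*

PROOF. Suppose that $v'$ and $v$ differ in $w\ge1$ coordinates. By the Littlewood–Offord inequality of Erdős [5], their sums on a uniform subset agree with probability at most

$$2^{-w}\binom w{\lfloor w/2\rfloor}\le\min(1/2,w^{-1/2}).$$

The vectors with $w>B^{1-\theta}$ contribute at most

$$e^aB^{-(1-\theta)s/2}\le\exp\Big(-\tfrac12(1-\theta)B^{1-\theta/2}\log B\Big).$$

There are at most $\exp(O(B^{1-\theta}\log B))$ other vectors, and each contributes at most $2^{-s}$. Since $\log2>1/2$, the result follows. □

4.2. *Resolving a batch.* A *batch* of mean $n$ is a Poisson process of packets, of total mass $n$, all of which are waiting. A rule *resolves* the batch if it stops at a time $T$ determined by the feedback and the shared randomness, with all the packets transmitted.

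PROPOSITION 13. *For every $\delta>0$, all large $n$ and every $d\ge2n$, there is a rule with feedback level $d$ that resolves a batch of mean $n$ and satisfies*

$$\mathbb E(T)\le n+(2h+\delta)\frac n{\log n},\qquad\mathbb E(T^2)\le4n^2.$$

PROOF. *The procedure to be simulated.* Choose $\theta\in(0,1/3]$ with $2(h+\theta)/(1-\theta)<2h+\delta$. Take a complete procedure, for some mass $m$, with entropy less than $(h+\theta)m$.

Interrupt this procedure after a fixed number of questions, with an empty output if it has not stopped. The entropy does not increase, and the mean number of uncovered points tends to 0 as the number of allowed questions grows. Lemma 6 therefore gives a complete procedure $\mathcal A$ with entropy $H\le(h+\theta)m$, whose number of questions has finite moments of all orders. From now on $\theta$, $m$ and $\mathcal A$ are fixed.

After $\mathcal A$ stops, let it ask about the empty set. Write $\xi_1,\xi_2,\ldots$ for its answers and $p_j$ for the conditional law of $\xi_j$ given the earlier answers. Put

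$$\sigma_j=-\log p_j(\xi_j\mid\xi_1,\ldots,\xi_{j-1}),\qquad h_j=\mathbb E(\sigma_j),$$

so that $\sum_jh_j=H$. The function $q\mapsto q\log^2q$ increases on $(0,e^{-2}]$. Hence any probability distribution $(q_k)$ on $\mathbb N$ satisfies

$$\sum_kq_k\log^2q_k\le\sum_k(k+2)^2(q_k+e^{-k-2}).$$

As $\xi_j$ is at most the total number of points, it follows that

$$\sup_j\mathbb E(\sigma_j^2)<\infty.\tag{6}$$

*The rule.* Use the binary digits of each label to form two independent uniform labels, and reserve the second for Step 4. Divide the batch into $B=\lfloor(n-\sqrt n)/m\rfloor$ cells of mass $m$ and a remaining part, the *ballast*, of mass $\sqrt n+O(1)$. The ballast will prevent packets from leaving while they are being counted. Each cell runs its own copy of $\mathcal A$. Put

$$K=\lceil\log B\rceil,\qquad r=\lfloor B^{\theta/4}\rfloor,\qquad a_j=Bh_j+B^{2/3},$$

$$s_j=\Big\lceil\frac{2a_j}{(1-\theta)\log B}+B^{1-\theta/2}\Big\rceil.$$

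*Step 1.* The ballast transmits, which gives its count.

*Step 2.* There are $r$ rounds. In round $j$, the answers decoded so far for cell $i$ determine its next question $Q_{i,j}$. Let $\mathcal T_j$ be the set of $v\in\{0,\ldots,K\}^B$ such that

$$\prod_{i=1}^Bp_j(v_i\mid\text{decoded answers of cell }i)\ge e^{-a_j}.$$

This set has at most $e^{a_j}$ elements. The round lasts $s_j$ slots. In each slot a new uniform subset $J\subset\{1,\ldots,B\}$ is drawn, and the ballast transmits together with the packets in $\bigcup_{i\in J}Q_{i,j}$. Subtract the count of the ballast from the feedback. If exactly one vector of $\mathcal T_j$ has the resulting sums, take it as the vector of answers. Otherwise go to Step 4.

*Step 3.* If all the copies have stopped, each with at most $K$ output sets, give one slot to each output set.

*Step 4.* Resolve the remaining packets of the batch by the binary tree algorithm, using their second labels.

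Step 4 ensures that the batch is always resolved.

*Probability of an error.* Let $\mathcal G$ be the event that all of the following hold, where the answers and the sets $\mathcal T_j$ are computed from the true counts in the cells.

(i) The ballast has at least two packets, the batch has fewer than $2n$, and each cell has at most $K$.

(ii) Every copy of $\mathcal A$ stops within $r$ questions.

(iii) For each $j\le r$, the sum of the $B$ copies of $\sigma_j$ is at most $a_j$.

(iv) For each $j\le r$, no vector of $\mathcal T_j$ other than the true one has the true sums on the subsets drawn for round $j$.

By Poisson tail bounds, (i) fails with probability $O(1/n)$. The same bound holds for (ii), by Markov's inequality applied to a high moment. By (6) and Chebyshev's inequality, (iii) fails with probability $O(rB^{-1/3})=O(n^{-1/4})$. The random subsets are independent of the packets. So by Lemma 12, the probability that (i) holds and (iv) fails is $O(1/n)$. Altogether,

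$$\mathbb P(\mathcal G^c)=O(n^{-1/4}).$$

On $\mathcal G$, no slot of Steps 1 and 2 is a success and no feedback is truncated. By induction on $j$, every round is decoded correctly. Step 3 then transmits each packet of the cells in exactly one slot, and only the ballast is left for Step 4.

*Duration.* Steps 1 and 2 take at most

$$S=1+\sum_{j\le r}s_j\le\frac{2BH}{(1-\theta)\log B}+O(B^{1-\theta/4})\le\Big(\frac{2(h+\theta)}{1-\theta}+o(1)\Big)\frac n{\log n}$$

slots. Let $N$ be the size of the batch and $N_0$ that of the ballast. Step 3 takes at most $N+BK\mathbb 1_{\mathcal G^c}$ slots.

At most $N_0+N\mathbb 1_{\mathcal G^c}$ packets enter Step 4, and their second labels are independent of all that precedes. By Lemma 5 and the Cauchy–Schwarz inequality, the duration $R$ of this step satisfies

$$\mathbb E(R^2)=O\big(n\log^2n+n^2\,\mathbb P(\mathcal G^c)^{1/2}\log^2n\big)=O(n^{15/8}\log^2n).$$

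Thus $T\le N+S+R'$, where $R'=R+BK\mathbb 1_{\mathcal G^c}$ satisfies $\|R'\|_2=o(n/\log n)$. Both bounds follow from the choice of $\theta$. □

4.3. *Continuous arrivals.* It remains to serve the arrivals in successive batches.

PROPOSITION 14 (Achievability). *Fix $\delta>0$. If $M=\min(d,D)$ is large enough, there is a protocol with feedback level $d$, mean delay at most $M$ and rate*

$$\lambda=1-\frac{2h+3\delta}{\log M}.$$

PROOF. Put $\ell=\lfloor M/\log^2M\rfloor$ and $n=\lambda\ell$. Then $d\ge2n$ and $\log n\sim\log M$. Batch $i$ consists of the arrivals in $((i-1)\ell,i\ell]$. It is resolved by the rule of Proposition 13, starting at time $i\ell$ or when batch $i-1$ is finished, whichever is later.

The pairs $(N^{(i)},T_i)$ formed by the size and the duration of batch $i$ are independent and identically distributed. For large $M$,

$$\mathbb E(T_i)\le\lambda\ell\Big(1+\frac{2h+2\delta}{\log M}\Big)\le\ell\Big(1-\frac\delta{\log M}\Big).$$

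The waiting times of the batches satisfy $W_1=0$ and $W_{i+1}=(W_i+T_i-\ell)^+$. Kingman's bound [9] gives

$$\sup_i\mathbb E(W_i)\le\frac{\operatorname{Var}(T_1)}{2(\ell-\mathbb E(T_1))}=O(\ell\log M).$$

A packet of batch $i$ is counted in $L_s$ for at most $\ell+W_i+T_i$ values of $s$, and $W_i$ is independent of $N^{(i)}$. The mean delay is therefore at most

$$\ell+\sup_i\mathbb E(W_i)+\frac{\mathbb E(N^{(1)}T_1)}n=O(\ell\log M)=O(M/\log M).$$

This is less than $M$ for large $M$. In particular the protocol is stable. □

Propositions 11 and 14 give (1), and Propositions 7 and 8 give the bounds on $h$. Theorem 3 is proved.

PROOF OF COROLLARY 4. Part (a) is the case $D=\infty$ of (1).

For (b), Proposition 14 with $d=\infty$ and $D=\exp((2h+3\delta)/(1-\lambda))$ gives the upper bound. Conversely, let a protocol of rate $\lambda$ have finite mean delay $D$. Apply Proposition 11 with the delay bound $M=\max(D,e^{1/(1-\lambda)})$. As $\lambda\uparrow1$, it gives $(1-\lambda)\log M\ge2h-o(1)$. Since $2h\ge2$, this forces $M=D$ for $\lambda$ close to 1.

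For (c), the upper bound is Proposition 13. Conversely, take a rule with exact feedback and finite mean duration $\tau$ for a batch of mean $n$, and put $d=\lceil2n\rceil$. Modify the rule as follows. First let the whole batch transmit. Stop if the feedback is 0 or 1, use the binary tree algorithm if it is $d$, and otherwise follow the given rule.

The modified rule needs only feedback level $d$. By Lemma 5 and a Poisson tail bound, its mean duration is at most $\tau+2$ for large $n$. Apply it to successive windows of length $\ell=\lceil\tau\rceil+3$, with arrival rate $\lambda=n/\ell$. The mean duration is less than $\ell$, so $L_t/t\to0$ almost surely by the law of large numbers. The convergence also holds in mean, because $L_t$ is at most the number of arrivals in $[0,t]$. The protocol is therefore stable, and part (a) gives

$$1-\frac n\ell\ge\frac{2h-o(1)}{\log n}.$$

Hence $\tau\ge n+(2h-o(1))n/\log n$. □
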